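\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{caption}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\gft}{\mathrm{GFT}}
\newcommand{\sw}{\mathrm{SW}}
\newcommand{\ind}[1]{\mathbb{I}\{#1\}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}

\title{Optimal $2$-regret in Adversarial Bilateral Trade}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a platform that posts budget balanced prices to $T$ seller--buyer pairs whose valuations are chosen by an adversary. Azar, Fiat and Fusco proved that $2$ is the smallest $\alpha$ for which sublinear $\alpha$-regret is possible. With two prices and partial feedback, they placed the minimax $2$-regret for gain from trade between $\Omega(T^{2/3})$ and $\tilde O(T^{3/4})$. They asked for the exact rate, both for gain from trade and for social welfare.

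We answer both questions up to constant factors. We show that (a) for gain from trade the minimax $2$-regret is $\Theta(T^{2/3})$ with one-bit or two-bit feedback and $\Theta(\sqrt T)$ with full feedback, and (b) for social welfare the corresponding rates are $\Theta(T^{2/5})$ and $\Theta(T^{1/4})$. We also treat larger $\alpha$: (c) with partial feedback the minimax $(2+\eps)$-regret for gain from trade is $\tilde\Theta(\min\{T^{2/3},\eps^{-2}\})$, and (d) for every fixed $\alpha>2$ it lies between $\Omega(\log T)$ and $O(\log^2T)$.
\end{abstract}

\section{Introduction}

In bilateral trade a seller owns a good that she values at $s$, and a buyer values the same good at $b$. No incentive compatible and individually rational mechanism can guarantee efficient trade without a subsidy \citep{MS83}, so one looks for simple mechanisms that are approximately efficient. A posted price mechanism offers $p$ to the seller and asks $q\ge p$ of the buyer, and the good changes hands if both accept. There are two standard measures of its efficiency:
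\begin{itemize}
\item \textbf{Gain from trade}: $\gft(p,q,s,b)=(b-s)\cdot\ind{s\le p\le q\le b}$.
\item \textbf{Social welfare}: $\sw(p,q,s,b)=s+\gft(p,q,s,b)$.
\end{itemize}

In the sequential problem of \citet{CCCFL21}, a new pair of agents arrives in each of $T$ rounds, and a learner competes with the best fixed price in hindsight. Against an adversary the ordinary regret is linear. \citet{AFF24} therefore studied the $\alpha$-regret, in which the reward of the learner is multiplied by $\alpha$. They showed that it is linear for all $\alpha<2$, and that the $2$-regret is $\tilde\Theta(\sqrt T)$ if the valuations are revealed after each round.\footnote{A tilde hides factors that are polylogarithmic in $T$. Regret refers to gain from trade unless we say otherwise.} Their main theorem is that a learner who posts two prices, and sees only whether a trade took place, can achieve $2$-regret $O(T^{3/4}\sqrt{\log T})$. Their lower bound for this setting is $\Omega(T^{2/3})$. They left open the exact rate, for gain from trade as well as for social welfare.

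To our knowledge these bounds have not been improved. The exponent $3/4$ has since been proved optimal in two neighbouring models \citep{CCCFL24,CJLZ26}. We show that in the original model the right exponent is $2/3$, and that the regret becomes polylogarithmic as soon as $\alpha$ exceeds $2$.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|}
\hline
 & Full feedback & One-bit or two-bit feedback\\ \hline
$\gft$, $\alpha=2$, \citet{AFF24} & $\Omega(\sqrt T)$, $O(\sqrt{T\log T})$ & $\Omega(T^{2/3})$, $O(T^{3/4}\sqrt{\log T})$\\ \hline\hline
$\gft$, $\alpha=2$ & $\Theta(\sqrt T)$ & $\Theta(T^{2/3})$\\ \hline
$\gft$, $\alpha=2+\eps$, $0<\eps\le1$ & $\tilde\Theta(\min\{\sqrt T,\eps^{-1}\})$ & $\tilde\Theta(\min\{T^{2/3},\eps^{-2}\})$\\ \hline
$\sw$, $\alpha=2$ & $\Theta(T^{1/4})$ & $\Theta(T^{2/5})$\\ \hline
\end{tabular}
\caption{Minimax $\alpha$-regret with two prices. With full feedback a single price suffices.}
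\label{tab:results}
\end{table}

\subsection{Overview of our Results}

Table~\ref{tab:results} compares our bounds with the earlier ones.
\begin{itemize}
\item Our main result is an algorithm that uses two prices and one-bit feedback and has $(2+\eps)$-regret $O(\eps^{-2}\ln^2(e+\eps^3T))$ (Theorem~\ref{thm:main}). For $\eps=T^{-1/3}$ its $2$-regret is $O(T^{2/3})$, which matches the lower bound of \citet{AFF24}.
\item With full feedback we obtain $(2+\eps)$-regret $O(\eps^{-1}+\log T)$ and $2$-regret $O(\sqrt T)$ (Theorem~\ref{thm:full}).
\item The powers of $\eps$ in these bounds are optimal (Theorem~\ref{thm:lower-eps}). With partial feedback some dependence on $T$ is unavoidable: the $\alpha$-regret is $\Omega(\log T)$ for every constant $\alpha$ (Theorem~\ref{thm:lower-log}).
\item For social welfare the minimax $2$-regret is $\Theta(T^{1/4})$ with full feedback and $\Theta(T^{2/5})$ with partial feedback (Theorems~\ref{thm:sw-upper} and~\ref{thm:sw-lower}).
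\end{itemize}

\subsection{Technical challenges}

\paragraph{Where the factor two is lost} Our experts are the cells of a price grid, and we follow a cell by posting one of its two endpoints at random. This loses a factor $2$ only on the cells at the two ends of $[s_t,b_t]$. On the cells inside the interval nothing is lost, so there the $2$-regret leaves us a spare factor $2$. We spend it on the bias and the variance of our estimates. Accurate estimates are then needed for only two cells per round, although we do not know which two.

\paragraph{One probe for many prices} The rate $T^{3/4}$ comes from estimating every grid price separately. We instead draw a random point and group the cells around it into $O(\log T)$ blocks, whose current weights grow geometrically. One bit gives an optimistic estimate for a whole block, and the spare factor pays for the optimism. To avoid logarithmic losses we use a sum of two regularizers, one for the inner cells and one for the two end cells.

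\paragraph{Social welfare} Here the learner collects $s_t$ even when there is no trade. We show that whenever it randomizes between two different cells of a geometric grid, it can post one of their four endpoints a little less often at almost no cost. The probability saved in this way pays for learning which cell is better.

\paragraph{Lower bounds} The logarithmic bound spreads the gain of a hidden price over $\Theta(\log T)$ scales and masks each scale with noise. The welfare bounds use three adjacent intervals, with lengths of order $\delta^2$, $\delta$ and $1$, so that the sellers' valuations contribute only an $O(\delta)$ fraction of the welfare.

\subsection{Related work}

The closest work is \citet{AFF24}. Besides the model, we take from it the comparison of a price with its two neighbours on a grid, and the one-bit estimator that our probes generalize. Our welfare lower bound uses their method of hiding a price by repeated trisection, which goes back to \citet{CCCFL21}, and the same kind of costly exploration as their $\Omega(T^{2/3})$ bound.

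\paragraph{Other models of repeated trade} Against a smoothed adversary, the regret with two prices and partial feedback is $\tilde\Theta(T^{3/4})$ \citep{CCCFL24}. The rate is the same for adversarial valuations when the budget has to balance only over the whole horizon \citep{BCCF24,CJLZ26}. In that model, \citet{Jin26} obtains $\tilde O(T^{2/3})$ if one valuation is revealed, and \citet{MST26} study $\alpha$-regret against distributions over price pairs. The algorithms for that model subsidize some trades, and ours never do. The score that we give to a cell is essentially the gain of the subsidized pair of adjacent grid prices used by \citet{BCCF24}.

\paragraph{Online learning tools} The idea of querying at quantiles of the current weights appears in the work of \citet{OGKG23} on estimating the distribution function of an adversarial sequence. They use equally spaced quantiles and obtain additive error, while we need multiplicative error. Power regularizers remove the dependence on the number of experts when gains are sparse \citep{KP16}, and sums of regularizers were used for bandits by \citet{BCL18}. The square-root regularizer of Section~\ref{sec:sw} originates in \citet{AB09}.

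\section{Preliminaries}

An oblivious adversary fixes a sequence $\cS$ of valuations $(s_t,b_t)\in[0,1]^2$, $t=1,\dots,T$. In round $t$ the learner $\A$, who knows $T$, posts prices $0\le p_t\le q_t\le1$. Let $J_t=[s_t,b_t]$, which is empty if $s_t>b_t$, and let $\ell_t$ be its length. We write $\gft_t(p,q)=\ell_t\,\ind{[p,q]\subseteq J_t}$ and $\gft_t(p)=\gft_t(p,p)$. The gain of the learner is $G_t=\gft_t(p_t,q_t)$, and $\E_t$ denotes expectation conditioned on the first $t-1$ rounds. The $\alpha$-regret is
\[
R^\alpha_T(\A,\cS)=\max_{p\in[0,1]}\sum_{t=1}^T\gft_t(p)-\alpha\sum_{t=1}^T\E[G_t].
\]
Allowing the benchmark two prices would not increase it. We set $R_T^\alpha(\A)=\sup_{\cS}R^\alpha_T(\A,\cS)$ and $R_T^{\alpha,\star}=\inf_\A R^\alpha_T(\A)$. Since $0\le G_t\le1$,
\begin{equation}\label{eq:convert}
R_T^{2+\eps}(\A)\le R_T^2(\A)\le R_T^{2+\eps}(\A)+\eps T .
\end{equation}
For lower bounds we use Yao's principle: it suffices to give a random sequence, independent of the learner, on which every deterministic learner has large expected regret.

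\subsection{Feedback models}

After round $t$ the learner observes $(s_t,b_t)$ under \emph{full feedback}, the pair $(\ind{s_t\le p_t},\ind{q_t\le b_t})$ under \emph{two-bit feedback}, and only $Z_t=\ind{[p_t,q_t]\subseteq J_t}$ under \emph{one-bit feedback}. The last two are the \emph{partial feedback} models. For them we prove upper bounds with one bit and lower bounds with two. All our lower bounds allow two prices.

\subsection{Discretization by cells}

A grid $0=a_0<\dots<a_n=1$ defines the \emph{cells} $C_i=[a_{i-1},a_i]$. In round $t$ a cell is \emph{touched} if it meets $J_t$. A touched cell is \emph{inner} if it is contained in $J_t$, and is a \emph{boundary} cell otherwise. Let $I_t$ and $\partial_t$ be the sets of indices of the inner and the boundary cells. The touched cells are consecutive, and those between the first and the last are inner, so $|\partial_t|\le2$. The \emph{score} of a cell is
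\[
h_t(i)=\ell_t\,\ind{C_i\cap J_t\ne\emptyset}.
\]
To \emph{play} a cell means to choose one of its endpoints uniformly at random and post it to both agents. For a distribution $w$ over cells we write $w(P)=\sum_{i\in P}w(i)$ and
\[
v_t(w)=\ell_t\bigl(2w(I_t)+w(\partial_t)\bigr).
\]

\begin{claim}[Discretization]\label{cl:cells}
(i) If $p\in C_i$, then $\gft_t(p)\le h_t(i)$. (ii) If $J_t$ contains a grid point, then every touched cell has an endpoint in $J_t$. (iii) On the grid $a_i=i/T$, playing a cell drawn from $w$ has expected gain at least $\frac12(v_t(w)-1/T)$.
\end{claim}
\begin{proof}
Part (i) is immediate. An interval that meets a cell and misses both its endpoints lies in its interior, which proves (ii). If $J_t$ contains a grid point, then (iii) follows from (ii). Otherwise $I_t=\emptyset$ and $v_t(w)\le\ell_t\le1/T$.
\end{proof}

Throughout, $C_{i^\star}$ is a cell that contains a best fixed price. By (i), the benchmark is at most $\sum_th_t(i^\star)$.

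\subsection{The expert algorithm}

Let $\cW$ be a closed convex set of distributions on $\{1,\dots,n\}$, and let $\Psi$ be continuous and strictly convex. Given vectors $g_1,g_2,\dots\in\mathbb R^n$, put $F_t(w)=\sum_{r\le t}\ip{w}{g_r}-\Psi(w)$. Follow the Regularized Leader (FTRL) outputs the maximizer $w_t$ of $F_{t-1}$ over $\cW$. In our applications $\Psi$ is differentiable at each $w_t$. With $D(u,w)=\Psi(u)-\Psi(w)-\ip{\nabla\Psi(w)}{u-w}$, every $u\in\cW$ satisfies the standard inequality
\begin{equation}\label{eq:ftrl}
\sum_{t=1}^T\ip{u}{g_t}\le\Psi(u)-\Psi(w_1)+\sum_{t=1}^T\bigl(\ip{w_{t+1}}{g_t}-D(w_{t+1},w_t)\bigr).
\end{equation}
Indeed, optimality of $w_t$ gives $F_t(w_{t+1})-F_{t-1}(w_t)\le\ip{w_{t+1}}{g_t}-D(w_{t+1},w_t)$. Summing over $t$ and using $F_T(u)\le F_T(w_{T+1})$ yields \eqref{eq:ftrl}.

For $A,B>0$ and $\beta\in(0,1]$, let $\cE(A,B,\beta)$ be FTRL over all distributions, with
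\[
\Psi(w)=B\sum_iw(i)\ln w(i)+\frac{A}{\beta(1+\beta)}\sum_iw(i)^{1+\beta}.
\]

\begin{lemma}\label{lem:expert}
For all nonnegative vectors $g_1,\dots,g_T$ and every index $j$, the outputs of $\cE(A,B,\beta)$ satisfy
\[
\sum_{t=1}^Tg_t(j)\le B\ln n+\frac A\beta+\sum_{t=1}^TH_t,\quad\text{where}\quad
H_t=\sum_iw_t(i)\,g_t(i)\exp\Bigl(\frac{g_t(i)}{B+A\,w_t(i)^\beta}\Bigr).
\]
\end{lemma}
\begin{proof}
The entropy term makes every $w_t(i)$ positive. Let $f(x)=B\ln x+Ax^\beta/\beta$, an increasing function. The optimality conditions read $f(w_t(i))=\sum_{r<t}g_r(i)-\lambda_t$ for some number $\lambda_t$. We have $\lambda_{t+1}\ge\lambda_t$, since otherwise every weight would increase. Hence $f(w_{t+1}(i))-f(w_t(i))\le g_t(i)$. For $y\ge x$,
\[
f(y)-f(x)=\int_x^y(B+Az^\beta)\frac{dz}z\ge(B+Ax^\beta)\ln\frac yx .
\]
It follows that $w_{t+1}(i)\le w_t(i)\exp\bigl(g_t(i)/(B+Aw_t(i)^\beta)\bigr)$, so $\ip{w_{t+1}}{g_t}\le H_t$. Now apply \eqref{eq:ftrl} to the point mass at $j$, using $D\ge0$ and $-B\ln n\le\Psi\le A/\beta$.
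\end{proof}

\section{Full Feedback}\label{sec:full}

The full feedback model shows the different roles of inner and boundary cells in their simplest form. In this section and the next we use the grid $a_i=i/T$, and the inequality $e^z\le1+2z$ for $z\in[0,1]$.

\begin{theorem}[Upper bound with full feedback]\label{thm:full}
For every $\eps\in(0,1]$ there is a single-price algorithm $\A$ with full feedback such that $R_T^{2+\eps}(\A)\le4/\eps+2\ln T+1$. For $\eps=T^{-1/2}$ it satisfies $R^2_T(\A)\le5\sqrt T+2\ln T+1$.
\end{theorem}
\begin{proof}
Run $\cE(A,2,1)$ with $A=4/\eps$ on the vectors $g_t=h_t$. In round $t$, post a uniformly random price with probability $\eps/(2+\eps)$, and otherwise play a cell drawn from $w_t$. A uniform price has expected gain $\ell_t^2$, so Claim~\ref{cl:cells} gives
\[
(2+\eps)\,\E[G_t]\ge v_t(w_t)+\eps\ell_t^2-1/T.
\]
Every exponent in $H_t$ is at most $1/2$. Thus an inner cell contributes at most $2w_t(i)\ell_t$ to $H_t$, and a boundary cell contributes at most
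\[
w_t(i)\,\ell_t\Bigl(1+\frac{2\ell_t}{Aw_t(i)}\Bigr)=w_t(i)\,\ell_t+\frac{\eps\ell_t^2}2 .
\]
As $|\partial_t|\le2$, we get $H_t\le v_t(w_t)+\eps\ell_t^2\le(2+\eps)\E[G_t]+1/T$. The first bound follows from Lemma~\ref{lem:expert} with $j=i^\star$, and the second from \eqref{eq:convert}.
\end{proof}

\section{Partial Feedback}\label{sec:partial}

\subsection{Upper bound, posting two prices and given one-bit feedback}

Let $U\subseteq[0,1]$ be a closed interval, let $x\in[0,1]$, and let $y$ be the point of $U$ closest to $x$. To \emph{probe $U$ from $x$} means to post the prices $(\min\{x,y\},\max\{x,y\})$. Since $y$ lies between $x$ and any point of $U$,
\begin{equation}\label{eq:probe}
\text{the probe results in a trade}\iff x\in J_t\ \text{ and }\ U\cap J_t\ne\emptyset .
\end{equation}
In particular, a probe of $C_i$ from a uniform $x$ results in a trade with probability $h_t(i)$. When $U$ is a single point, this is the estimator of \citet{AFF24}.

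We will probe \emph{blocks}, that is, sets of consecutive cells, which we identify with their unions. If the probe succeeds we credit every cell of the block, including any that are not touched. The next lemma gives a partition into few blocks for which these wrongly credited cells have small weight, whatever the valuations are.

\begin{lemma}[Geometric blocks]\label{lem:blocks}
From a distribution $w$ over the $T$ cells and an index $k$ one can compute a partition $\cP(w,k)$ of the cells into blocks, with the following properties.
\begin{enumerate}
\item[(i)] There are at most $K:=10\ln(T+1)+3$ blocks.
\item[(ii)] $\sum_{P\in\cP(w,k)}w(P)^\beta\le25/\beta$ for every $\beta\in(0,1]$.
\item[(iii)] If $C_k$ is touched in round $t$, then the untouched cells that share a block with a touched cell have total weight at most $\frac12w(I_t)+\frac1T$.
\end{enumerate}
\end{lemma}
\begin{proof}
One block is $\{k\}$. We describe the blocks to its right; those to its left are built symmetrically. For $k<j\le T+1$ let $m(j)=1/T+\sum_{k<i<j}w(i)$. Put $j_1=k+1$ and, as long as $j_r\le T$,
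\[
j_{r+1}=\max\Bigl(\{j_r+1\}\cup\bigl\{j: m(j)\le\tfrac32m(j_r)\bigr\}\Bigr),\qquad P_r=\{j_r,\dots,j_{r+1}-1\}.
\]
Suppose that this gives $\nu$ blocks, and write $m_r=m(j_r)$. Then $1/T=m_1\le\dots\le m_{\nu+1}\le1+1/T$ and $w(P_r)=m_{r+1}-m_r$. For $r<\nu$ we have $j_{r+2}>j_{r+1}$, and therefore $m_{r+2}>\frac32m_r$.

It follows that $(3/2)^{\lfloor\nu/2\rfloor}\le T+1$, so $\nu\le5\ln(T+1)+1$. This proves (i). It also follows that $w(P_r)\le m_{r+1}\le2\,(2/3)^{\lfloor(\nu-r)/2\rfloor}$. By convexity $(2/3)^\beta\le1-\beta/3$, so
\[
\sum_{r=1}^\nu w(P_r)^\beta\le\frac{4}{1-(2/3)^\beta}\le\frac{12}\beta .
\]
Adding the two sides and the block $\{k\}$ proves (ii).

For (iii), recall that the touched cells are consecutive and include $C_k$. So at most one block $P_r$ on the right contains both touched and untouched cells, and its first cell $j_r$ is touched. This block has at least two cells, so $m_{r+1}\le\frac32m_r$ by construction. The cells strictly between $k$ and $j_r$ are inner. Hence
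\[
w(P_r)\le\tfrac12m_r\le\tfrac1{2T}+\tfrac12w(\{i\in I_t:i>k\}).
\]
Adding the same bound for the left side proves (iii).
\end{proof}

Our algorithm, \textsc{Block-Probing} (BP), is given in the pseudocode. For $\eps\in(0,1]$ it uses the parameters
\begin{equation}\label{eq:param}
\gamma=\frac\eps{15},\qquad L=\ln(e+\eps^3T),\qquad\beta=\frac1{2L},\qquad A=\frac{26}{\gamma^2\beta},\qquad B=\frac{104K}\gamma .
\end{equation}

\begin{algorithm}[t]
\caption*{\textsc{Block-Probing} (BP)}
\begin{algorithmic}[1]
\State \textbf{Input:} horizon $T$ and $\eps\in(0,1]$
\State Initialize $\cE(A,B,\beta)$ on the $T$ cells, with the parameters in \eqref{eq:param}
\For{$t=1,\dots,T$}
\State Receive $w_t$ from $\cE$, and toss a coin with head probability $\gamma$
\If{tail}
\State Play a cell drawn from $w_t$, and set $g_t=0$
\Else
\State Draw $x$ uniformly from $[0,1]$, and let $C_k$ be the first cell that contains it
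\State Draw $P\in\cP(w_t,k)$ with probability $\pi_x(P)$ proportional to $1/K+\beta\,w_t(P)^\beta$
\State Probe $P$ from $x$, observe $Z_t$, and set $g_t(i)=Z_t\,\ind{i\in P}/(\gamma\,\pi_x(P))$ for all $i$
\EndIf
\State Feed $g_t$ to $\cE$
\EndFor
\end{algorithmic}
\end{algorithm}

The estimates $g_t$ are biased. We show that they never undervalue a cell, and that the learner's own gain covers both their bias and their fluctuations.

\begin{lemma}\label{lem:round}
In every round of BP we have $\E_t[g_t(i)]\ge h_t(i)$ for all $i$, and
\[
\E_t[H_t]\le(2+\eps)\,\E_t[G_t]+\eps e^{-L}+4/T .
\]
\end{lemma}
\begin{proof}
Write $w=w_t$. For a point $x$, let $P_x(i)$ be the block that contains $i$ in the partition used at $x$. Let $S(x)$ be the set of $i$ for which $P_x(i)$ contains a touched cell. By \eqref{eq:probe},
\[
\E_t[g_t(i)]=\int_{J_t}\ind{i\in S(x)}\,dx .
\]
A touched cell belongs to every $S(x)$, which proves the first assertion. In the same way,
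\begin{equation}\label{eq:H}
\E_t[H_t]=\int_{J_t}\sum_{i\in S(x)}w(i)\,e^{z_i(x)}\,dx,\qquad
z_i(x)=\frac1{\gamma\,\pi_x(P_x(i))\,(B+Aw(i)^\beta)} .
\end{equation}
By parts (i) and (ii) of Lemma~\ref{lem:blocks}, the normalizing constant of $\pi_x$ is at most $26$. Hence $\pi_x(P_x(i))\ge(1/K+\beta w(i)^\beta)/26$, and
\[
z_i(x)\le\min\Bigl\{\frac{26K}{\gamma B},\ \frac{26}{\gamma A\beta\,w(i)^{2\beta}}\Bigr\}=\min\Bigl\{\frac14,\ \gamma\,w(i)^{-2\beta}\Bigr\}.
\]

Fix $x\in J_t$, so that the cell $C_k$ containing $x$ is touched. We split the sum in \eqref{eq:H} into two parts. By Lemma~\ref{lem:blocks}(iii), the set $S(x)\setminus\partial_t$ has weight at most $\frac32w(I_t)+\frac1T$. Since $e^{1/4}<4/3$,
\[
\sum_{i\in S(x)\setminus\partial_t}w(i)\,e^{z_i(x)}\le2w(I_t)+\frac2T .
\]
For the boundary cells put $\theta=e^{-L}$, so that $\theta^{-2\beta}=e$, and note that $2\beta\le1$. Considering the cases $y\ge\theta$ and $y<\theta$ shows that $y^{1-2\beta}\le e\,(y+\theta)$ for all $y>0$. So for $i\in\partial_t$,
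\[
w(i)\,e^{z_i(x)}\le w(i)+2\gamma\,w(i)^{1-2\beta}\le(1+6\gamma)\,w(i)+6\gamma\theta .
\]
There are at most two boundary cells, and integrating over $J_t$ gives
\[
\E_t[H_t]\le(1+6\gamma)\,v_t(w)+12\gamma\theta+2/T .
\]
Finally, Claim~\ref{cl:cells} gives $v_t(w)\le\frac2{1-\gamma}\E_t[G_t]+\frac1T$. The choice $\gamma=\eps/15$ ensures that $2(1+6\gamma)\le(2+\eps)(1-\gamma)$, that $12\gamma\le\eps$, and that $1+6\gamma\le2$. The second assertion follows.
\end{proof}

\begin{theorem}[Upper bound posting two prices, one-bit feedback]\label{thm:main}
For all $T\ge1$ and $\eps\in(0,1]$,
\[
R_T^{2+\eps}(\mathrm{BP})=O\Bigl(\frac{\ln^2(e+\eps^3T)}{\eps^2}\Bigr),
\]
with an absolute implied constant. For $\eps=T^{-1/3}$ the algorithm satisfies $R^2_T(\mathrm{BP})=O(T^{2/3})$.
\end{theorem}
\begin{proof}
The index $i^\star$ is not random. We take expectations in Lemma~\ref{lem:expert} with $j=i^\star$, and apply Lemma~\ref{lem:round} to both sides:
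\[
\sum_th_t(i^\star)\le\E\Bigl[\sum_tg_t(i^\star)\Bigr]\le(2+\eps)\sum_t\E[G_t]+B\ln T+\frac A\beta+\eps e^{-L}T+4 .
\]
Here $A/\beta=104L^2/\gamma^2$ and $\eps e^{-L}T\le\eps^{-2}$. Moreover $\ln(T+1)\le L+3\ln(1/\eps)$ and $\ln^2(1/\eps)\le1/\eps$, so
\[
B\ln T=O\bigl(\eps^{-1}\ln^2(T+1)\bigr)=O(\eps^{-1}L^2+\eps^{-2}).
\]
This proves the first bound. For $\eps=T^{-1/3}$ we have $L=\ln(e+1)$, and the second bound follows from \eqref{eq:convert}.
\end{proof}

\subsection{Lower bounds, posting two prices and given two-bit feedback}

We use Theorems 3 and 6 of \citet{AFF24} in the following form. There are constants $c,n_0>0$ such that $R_n^{2,\star}\ge c\,n^\kappa$ for all $n\ge n_0$, where $\kappa=1/2$ for full feedback and $\kappa=2/3$ for two-bit feedback. Thus the $2$-regret bounds of Theorems~\ref{thm:full} and~\ref{thm:main} are optimal. Padding extends these lower bounds to $\alpha>2$.

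\begin{theorem}[Lower bound on $(2+\eps)$-regret]\label{thm:lower-eps}
For $T\ge1$ and $\eps\in(0,1]$, the minimax $(2+\eps)$-regret is $\Omega(\min\{T^{2/3},\eps^{-2}\})$ with two-bit feedback, and $\Omega(\min\{\sqrt T,\eps^{-1}\})$ with full feedback.
\end{theorem}
\begin{proof}
Let $n=\min\{T,\lfloor(c/(2\eps))^{1/(1-\kappa)}\rfloor\}$. The adversary can use the valuations $(0,0)$ after round $n$. So if $n\ge n_0$, then \eqref{eq:convert} gives $R_T^{2+\eps,\star}\ge cn^\kappa-\eps n\ge\frac c2n^\kappa$, as required. If $n<n_0$, a constant lower bound suffices. Let $J_1$ be uniform among six disjoint intervals of length $1/7$, and use $(0,0)$ afterwards. The expected regret is then at least $\frac17-\frac3{42}=\frac1{14}$.
\end{proof}

Together with \eqref{eq:convert}, Theorems~\ref{thm:full}--\ref{thm:lower-eps} give the row $\alpha=2+\eps$ of Table~\ref{tab:results}. We next show that no constant $\alpha$ allows bounded regret under partial feedback.

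\begin{theorem}[Lower bound on $\alpha$-regret for constant $\alpha$]\label{thm:lower-log}
Let $\alpha\ge1$ and suppose that $m:=\lfloor\log_4T\rfloor\ge8\alpha$. With two-bit feedback, $R_T^{\alpha,\star}\ge2^{-15}\alpha^{-3}m$.
\end{theorem}
\begin{proof}
Put $\Lambda=8\alpha$, $\eta=1/(16\Lambda^4)$ and $\mu=\eta/T$. Let $\mathcal D$ be the family of closed dyadic subintervals of $[0,1]$ with lengths $2^{-1},\dots,2^{-m}$. We define distributions under which the valuations are i.i.d. Under $\Pb_0$, the interval $J_t$ equals each $I\in\mathcal D$ with probability $\mu/|I|$. Under $\Pb_y$, for a non-dyadic $y\in(0,1)$, this probability is $(1+\Lambda\ind{y\in I})\,\mu/|I|$. In both cases the remaining probability is split equally among three \emph{dummy} pairs, $(0,0)$, $(1,1)$ and $(1,0)$.

The mass of $\mathcal D$ under $\Pb_0$ is at most $\frac43\mu4^m\le\frac43\eta$. Its additional mass under $\Pb_y$ is $\rho\le2\Lambda\mu2^m\le2\Lambda\eta/\sqrt T$. So each dummy pair always has probability at least $1/4$. The adversary draws $y$ uniformly and uses $\Pb_y$. The price $y$ then has expected total gain at least $\Lambda\eta m$.

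\emph{The feedback reveals little about $y$.} Fix prices $p\le q$. The KL divergence of the law of the feedback under $\Pb_0$ from its law under $\Pb_y$ is at most $\sum_z(\Pb_0(z)-\Pb_y(z))^2/\Pb_y(z)$, where $z$ ranges over the possible feedback values. The values produced by dummy pairs contribute at most $12\rho^2$ in total. If $q=0$ or $p=1$, no other value is possible. Otherwise the only other value is a trade, which is possible only if some $I\in\mathcal D$ contains $[p,q]$. Let $2^{-k}$ be the smallest length of such an $I$. The probability of a trade under $\Pb_y$ is at least $\mu2^k$, and it exceeds the one under $\Pb_0$ by $\Lambda\mu f(y)$, where
\[
f(y)=\sum_{I\in\mathcal D,\ I\supseteq[p,q]}\frac{\ind{y\in I}}{|I|}.
\]
This sum has at most two intervals of each length, so $\|f\|_{L^2[0,1]}\le2\sum_{j=1}^k2^{j/2}\le7\cdot2^{k/2}$. Averaged over $y$, the divergence is therefore at most $12\rho^2+49\Lambda^2\mu\le97\Lambda^2\eta/T$.

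Now fix a deterministic learner. By the chain rule, the divergence between the laws of its entire feedback sequence is a sum of one-round divergences, with the prices distributed as under $\Pb_0$. That distribution does not depend on $y$, so the sum averages to at most $97\Lambda^2\eta$. By the Pinsker and Jensen inequalities, the total variation distance between the two laws averages to at most $7\Lambda\sqrt\eta\le2/\Lambda$.

\emph{The gain of the learner.} Let $N(p,y)\le m$ be the number of intervals of $\mathcal D$ that contain both $p$ and $y$. Under $\Pb_y$, the prices $(p,q)$ have expected gain at most $2m\mu+\Lambda\mu N(p,y)$. For every $p$ we have $\int_0^1N(p,y)\,dy\le2$. Comparing $\Pb_y$ with $\Pb_0$ then gives $\int_0^1\E_y[N(p_t,y)]\,dy\le2+2m/\Lambda$, where $\E_y$ is expectation under $\Pb_y$. So the expected total gain of the learner is at most $\eta(4m+2\Lambda)$, and
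\[
R_T^{\alpha,\star}\ge\eta\bigl(\Lambda m-\alpha(4m+2\Lambda)\bigr)=4\alpha\eta\,(m-4\alpha)\ge2\alpha\eta m=2^{-15}\alpha^{-3}m.\qedhere
\]
\end{proof}

\section{Social Welfare}\label{sec:sw}

If gain from trade is replaced by social welfare, the $2$-regret becomes
\[
W_T(\A,\cS)=R^2_T(\A,\cS)-\sum_{t=1}^Ts_t .
\]
In this section we determine the order of its minimax value $W_T^\star=\inf_\A\sup_{\cS}W_T(\A,\cS)$.

\subsection{Upper bounds}

Let $\eps=2^{-r}$ for an integer $r\ge1$. We use $n=3r+1$ cells, with $a_0=0$ and $a_i=2^{i-n}$ for $i\ge1$. Thus $a_1=\eps^3$, $a_{r+1}=\eps^2$ and $a_{2r+1}=\eps$. For $\tau\in(0,1]$ define
\[
e_i(\tau)=\eps^3+\tau a_i\,\ind{a_i<4\tau^2}+2\tau^2a_i\,\ind{a_i<2\tau}.
\]

\begin{lemma}[Spare probability]\label{lem:spare}
Let $i\ne j$ and $\tau\in(0,1]$. List the four endpoints of $C_i$ and $C_j$, with a common endpoint listed twice. There is an entry of the list, called the \emph{donor}, that depends only on $i,j,\tau$ and has the following property. Draw a uniform entry and post it, except that if it is the donor, give up the round with probability $\tau$. If $J_t$ contains a grid point, the expected gain $G$ of this procedure satisfies
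\[
2G+s_t+e_i(\tau)\ge\tfrac12\bigl(h_t(i)+h_t(j)\bigr).
\]
\end{lemma}
\begin{proof}
If $\nu$ entries lie in $J_t$, then $2G=\frac12\ell_t(\nu-\tau\ind{\text{donor}\in J_t})$. By Claim~\ref{cl:cells}(ii), $\nu$ is at least the number of touched cells among $C_i$ and $C_j$. It exceeds this number if one of them is inner. So we may assume that the donor lies in $J_t$ and that neither cell is inner, and it suffices to prove $\tau\ell_t\le s_t+e_i(\tau)$. Let $[u,u']$ be the lower of the two cells and $[v,2v]$ the upper one.
\begin{itemize}
\item If $v\ge\tau$, the donor is $2v$. Then $s_t>v\ge\tau\ell_t$.
\item If $v<\tau$ and $u\ge2\tau v$, the donor is $u'$. Then $s_t>u$ and $b_t<2v$, so $\tau\ell_t\le2\tau v\le s_t$.
\item If $v<\tau$ and $u<2\tau v$, the donor is $u$. Then $\ell_t\le u'$. If $u=0$, we have $u'=\eps^3$ and we are done. Otherwise $u'=2u<4\tau v<4\tau^2$. If $C_i$ is the lower cell, then $a_i=u'<4\tau^2$ and $\tau\ell_t\le\tau a_i$. If it is the upper cell, then $a_i=2v<2\tau$ and $\tau\ell_t\le2\tau^2a_i$.\qedhere
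\end{itemize}
\end{proof}

Saving probability is most costly near the prices $\eps^2$ and $\eps$, and we can save more elsewhere. Accordingly, let
\[
d_i=\min\{|i-r-1|,\,|i-2r-1|\}\le r,\qquad\eps_i=\eps\,2^{d_i/10}.
\]
Each value of $d_i$ occurs at most four times, so $\sum_i2^{-d_i/10}=O(1)$. Also $\sum_i\eps_i^4\le(3r+1)\eps^{3.6}\le4\eps^3<1$.

\paragraph{The algorithm} We run FTRL with $\Psi(w)=-\sum_iA_i\sqrt{w(i)}$, over the set $\cW$ of distributions that satisfy $w(i)\ge\eps_i^4$ for all $i$. We take $A_i=2^{12}/\eps_i^2$ for one-bit feedback and $A_i=2^7/\eps_i$ for full feedback. In round $t$ write $w=w_t$, let $k$ be an index of largest weight, and put
\[
\tau_i=\eps_i\,w(i)^{-1/4}\in[\eps,1],\qquad\rho_i=\tfrac14\,w(i)(1-w(i))\,\tau_i .
\]
The round proceeds as follows.
\begin{enumerate}
\item Draw $i$ and $j$ independently from $w$, and draw a uniform entry from the list of the four endpoints of $C_i$ and $C_j$.
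\item If $i\notin\{j,k\}$ and the entry is the donor for $(i,j,\tau_i)$, declare the round \emph{spare for $i$} with probability $\tau_i$. If the round is not spare, post the entry.
\item In a round that is spare for $i$, choose uniformly among four actions: play $C_i$, play $C_k$, probe $C_i$ from a uniform point, or probe $C_k$ from a uniform point.
\end{enumerate}
With one-bit feedback we set $g_t(i)=4Z_t/\rho_i$ after the probe of $C_i$, and $g_t(i)=-4Z_t/\rho_i$ after the probe of $C_k$. The other coordinates are zero, and $g_t=0$ if there is no probe. With full feedback we replace each probe by an arbitrary single price, and in every round we set $g_t(i)=h_t(i)-h_t(k)$ for all $i$.

\begin{theorem}[Upper bounds on $2$-regret for social welfare]\label{thm:sw-upper}
With a single price and full feedback, $W_T^\star=O(T^{1/4})$. With two prices and one-bit feedback, $W_T^\star=O(T^{2/5})$.
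\end{theorem}
\begin{proof}
Fix a round $t$. For $i\ne k$, the round is spare for $i$ with probability $\rho_i$. Since $w(i)\le1/2$, we have $\rho_i\ge\eps_iw(i)^{3/4}/8$. Define
\[
\Gamma_t=\frac14\sum_{i\ne k}\rho_i\bigl(h_t(i)+h_t(k)\bigr).
\]
We show that the spare rounds earn $\Gamma_t$, and that this covers the cost of learning.

\emph{The gain of the learner.} We claim that
\begin{equation}\label{eq:sw-gain}
\ip{w}{h_t}+\Gamma_t\le2\,\E_t[G_t]+s_t+O(\eps^3).
\end{equation}
Suppose first that $J_t$ contains no grid point. Then at most one cell is touched, and $\ell_t\le s_t+\eps^3$ by the choice of the grid. Since $\rho_i\le w(i)(1-w(i))$, the score of that cell has coefficient at most $1$ on the left side, so \eqref{eq:sw-gain} holds.

Suppose now that $J_t$ contains a grid point. By Claim~\ref{cl:cells}(ii), the spare rounds contribute at least $\Gamma_t$ to $2\E_t[G_t]$. By the same claim and Lemma~\ref{lem:spare}, the other rounds contribute at least $\ip{w}{h_t}-s_t-\sum_iw(i)e_i(\tau_i)$. To bound the last sum, we use $w(i)=\eps_i^4/\tau_i^4$ and $\tau_i\ge\eps$:
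\begin{align*}
w(i)\,\tau_ia_i\,\ind{a_i<4\tau_i^2}&\le\frac{8\eps_i^4a_i}{\max\{\eps,\sqrt{a_i}\}^3}\le\frac{8\eps_i^4}\eps\,2^{-|i-r-1|/2},\\
2w(i)\,\tau_i^2a_i\,\ind{a_i<2\tau_i}&\le\frac{8\eps_i^4a_i}{\max\{\eps,a_i\}^2}=\frac{8\eps_i^4}\eps\,2^{-|i-2r-1|}.
\end{align*}
Both right sides are at most $8\eps^32^{-d_i/10}$. Hence $\sum_iw(i)e_i(\tau_i)=O(\eps^3)$, which proves \eqref{eq:sw-gain}.

\emph{The cost of learning.} We have $|g_t(i)|\sqrt{w(i)}\le A_i/4$ for all $i$. This is clear for full feedback, and for one-bit feedback the left side is at most $32/(\eps_iw(i)^{1/4})\le32/\eps_i^2$. Write $\sqrt{w_{t+1}(i)}=(1+z_i)\sqrt{w(i)}$. Coordinate $i$ contributes to $\ip{w_{t+1}-w}{g_t}-D(w_{t+1},w)$ the amount
\[
g_t(i)w(i)(2z_i+z_i^2)-\frac{A_i}2\sqrt{w(i)}\,z_i^2\le2g_t(i)w(i)z_i-\frac{A_i}4\sqrt{w(i)}\,z_i^2\le\frac{4g_t(i)^2w(i)^{3/2}}{A_i}.
\]
The last expression vanishes for $i=k$. Let $i\ne k$. With one-bit feedback, $\E_t[g_t(i)^2]=4(h_t(i)+h_t(k))/\rho_i$ by \eqref{eq:probe}, and we use $w(i)^{3/2}\le64\rho_i^2/\eps_i^2$. With full feedback, $g_t(i)^2\le h_t(i)+h_t(k)$, and we use $w(i)^{3/2}\le8\rho_i/\eps_i$. In both cases the choice of $A_i$ gives
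\begin{equation}\label{eq:sw-cost}
\E_t\bigl[\ip{w_{t+1}-w_t}{g_t}-D(w_{t+1},w_t)\bigr]\le\Gamma_t .
\end{equation}

\emph{Conclusion.} Let $u\in\cW$ have $u(i)=\eps_i^4$ for all $i\ne i^\star$, so that $h_t(i^\star)\le\ip{u}{h_t}+4\eps^3$. In both models $\E_t[g_t(i)]=h_t(i)-h_t(k)$ for all $i$, and hence $\E_t[\ip{u-w_t}{g_t}]=\ip{u-w_t}{h_t}$. By \eqref{eq:ftrl} and \eqref{eq:sw-cost},
\[
\sum_th_t(i^\star)\le4\eps^3T+\sum_iA_i+\sum_t\E\bigl[\ip{w_t}{h_t}+\Gamma_t\bigr].
\]
Together with \eqref{eq:sw-gain}, this gives $W_T^\star\le\sum_iA_i+O(\eps^3T)$. With full feedback $\sum_iA_i=O(\eps^{-1})$, and we take $\eps=\Theta(T^{-1/4})$. With one-bit feedback $\sum_iA_i=O(\eps^{-2})$, and we take $\eps=\Theta(T^{-1/5})$.
\end{proof}

\subsection{Lower bounds}

The hard instance has three types of profitable pairs. A fixed price chosen in hindsight can serve two of them, while in any given round the learner can serve only one. The learner must also find out whether the third type is slightly better or slightly worse than the other two.

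\begin{theorem}[Lower bounds on $2$-regret for social welfare]\label{thm:sw-lower}
Let $T\ge4^5$. Then $W_T^\star\ge2^{-14}\,T^{1/4}$ with full feedback, and $W_T^\star\ge2^{-14}\,T^{2/5}$ with two-bit feedback.
\end{theorem}
\begin{proof}
Let $\Delta=T^{-1/4}$ for full feedback and $\Delta=T^{-1/5}$ for two-bit feedback, so that $\Delta\le1/4$. Put $\delta=\Delta/32$ and $\phi=\delta^2/2$, and let $0<\xi<\delta$.

\emph{The sequence.} The adversary draws a uniform sign $\sigma$. It maintains two windows, initially $U=[\delta^2,\delta^2+\xi]$ and $V=[\delta^2+\delta,\delta^2+\delta+\xi]$. In each round, let $u<u'$ and $v<v'$ be the points that trisect the current $U$ and $V$. The type of the round is drawn independently of the past.
\begin{itemize}
\item Type 1 has probability $1/2$. The valuations are $(0,u)$, and $U$ shrinks to its left third.
\item Type 2 has probability $\delta/2$. The valuations are $(u',v)$. The window $U$ shrinks to its right third, and $V$ to its left third.
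\item Type 3 has probability $\delta^2$. The valuations are $(v',v'+\lambda)$, where independently $\lambda=3/4$ with probability $1/2+\sigma\Delta$ and $\lambda=1/4$ otherwise. The window $V$ shrinks to its right third.
\item Type 0 has the remaining probability. The valuations are $(0,0)$.
\end{itemize}
In computing rewards we treat the lengths of types 1, 2, 3 as $\delta^2,\delta,\lambda$, and their seller valuations as $0,\delta^2,\delta^2+\delta$. This changes $W_T$ by at most $4\xi T$. Serving type 1, 2 or 3 is then worth $\phi$, $\phi$ or $\phi(1+\sigma\Delta)$ per round in expectation. Moreover $\E[s_t]\le2\delta^3=\phi\Delta/8$.

\emph{The regret for gain from trade.} A point of the final window $U$ serves all rounds of types 1 and 2, and a point of the final $V$ serves all rounds of types 2 and 3. So the expected benchmark is at least $(2+\Delta)\phi T$ if $\sigma=+1$, and at least $2\phi T$ if $\sigma=-1$.

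Fix a deterministic learner. Given the past, the intervals of different types are disjoint, so its prices serve at most one type. Let $M$ count the rounds with $p_t\ge v'$. In these rounds it can serve only type 3, and in the others it cannot serve type 3. Let $X$ count the rounds with $q_t>v'+1/4$. For $\sigma=-1$, its expected gain in such a round is at most $\frac34\delta^2(\frac12-\Delta)\le\frac34\phi$. Write $\E_\pm$ for expectation given $\sigma=\pm1$, and $R_\pm$ for the corresponding expected $2$-regret for gain from trade. Then
\begin{equation}\label{eq:sw-lb}
R_+\ge\phi\Delta\,(T-2\E_+[M]),\qquad R_-\ge2\phi\Delta\,\E_-[M],\qquad R_-\ge\tfrac12\phi\,\E_-[X].
\end{equation}

\emph{Information about $\sigma$.} We may reveal the type after each round, as this only helps the learner. The rest of the feedback is then informative only if it discloses $\lambda$. This requires a round of type 3, and with two-bit feedback it also requires $q_t>v'+1/4$. The KL divergence between the two laws of $\lambda$ is $2\Delta\ln\frac{1+2\Delta}{1-2\Delta}\le16\Delta^2$. By the chain rule, the divergence of the history under $\sigma=-1$ from the history under $\sigma=+1$ is at most $16\delta^2\Delta^2N$. Here $N=T$ for full feedback and $N=\E_-[X]$ for two-bit feedback.

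Suppose that $\delta^2\Delta^2N\le2^{-7}$, which always holds for full feedback. Pinsker's inequality gives $\E_+[M]-\E_-[M]\le T/4$, so $R_++R_-\ge\phi\Delta T/2$ by \eqref{eq:sw-lb}. Otherwise we are in the two-bit model, where $\phi\Delta T=2^{-11}\Delta^{-2}$. Then \eqref{eq:sw-lb} gives $R_-\ge2^{-9}\Delta^{-2}=4\phi\Delta T$ and $R_+\ge-\phi\Delta T$. In both cases $(R_++R_-)/2\ge\phi\Delta T/4$. Subtracting the sellers' valuations, we obtain
\[
W_T^\star\ge\tfrac18\phi\Delta T-4\xi T=2^{-14}\Delta^3T-4\xi T .
\]
The theorem follows by letting $\xi$ tend to $0$.
\end{proof}

\section{Discussion, Extensions, and Open Problems}

For learners that may post two prices, the minimax $2$-regret is now known up to constant factors, for both objectives and all three feedback models. For gain from trade with partial feedback, the $\alpha$-regret is linear for $\alpha<2$, of order $T^{2/3}$ at $\alpha=2$, and polylogarithmic for $\alpha>2$. The upper bounds for $\alpha>2$ also hold for social welfare, whose $\alpha$-regret is smaller by $(\alpha-1)\sum_ts_t$.

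We have not determined the logarithmic factors for fixed $\alpha>2$. With partial feedback our bounds are $\Omega(\log T)$ and $O(\log^2T)$, and with full feedback they are $\Omega(1)$ and $O(\log T)$. Our algorithms are tuned to $T$ and $\eps$, and our guarantees hold in expectation against an oblivious adversary. It would be interesting to obtain the same rates with high probability against an adaptive one.

\end{document}
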